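\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\trian}{\mathcal{T}}
\newcommand{\half}{\tfrac12}
\newcommand{\fp}[1]{\{#1\}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\vect}{\mathbf}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A proof by hand of the classification of algebraic\\
Appell--Lauricella and Horn functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bod used computer searches to determine the non-resonant algebraic members of the four Lauricella families and of the 14 complete Horn series. We prove this classification without a computer. For each series, algebraicity reduces either to one sum of fractional parts or to Gauss functions attached to the walls of a triangulation. The lists then follow from a few elementary properties of Schwarz' list.
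\end{abstract}

\section{Algebraic hypergeometric functions}

\subsection{Introduction}

Write $(x)_n=\Gamma(x+n)/\Gamma(x)$. Gauss' series
\[
F(a,b,c|z)=\sum_{n\ge0}\frac{(a)_n(b)_n}{(c)_n\,n!}z^n
\]
has a number of classical relatives in several variables. Lauricella's series $F_A,F_B,F_C,F_D$ exist for any number of variables. In two variables they are Appell's $F_2,F_3,F_4,F_1$, and together with $G_1,G_2,G_3,H_1,\ldots,H_7$ these make up Horn's 14 complete series.

The irreducible algebraic Gauss functions were found by Schwarz \cite{Sch}, and the case of ${}_{p+1}F_p$ was settled by Beukers and Heckman \cite{BH}. Sasaki \cite{Sas} and Cohen and Wolfart \cite{CW} treated $F_D$, and Kato \cite{K4,K2} treated $F_4$ and $F_2$ through their monodromy groups. For $G_3$, Beukers \cite{Beu} gave the algebraic cases and reports that Schipper showed the list to be complete. Bod \cite{Bod} then classified the non-resonant algebraic functions in all of the families above. She derives interlacing conditions from a criterion of Beukers, uses Gauss functions to obtain finitely many candidates, and tests these by computer. Later proofs cover single families: Ghate and Venkataramana \cite{GV} treat $F_D$ by tabulating tuples of fractions, and Goto \cite{Got} treats $F_C$ by studying the reflection subgroup of the monodromy group.

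We prove the whole classification, which consists of the theorems of Sections 2--4, with no machine search and no monodromy computation. Like Bod, we take Beukers' criterion and Schwarz' list as given. Two observations shorten the rest. The first is that Gauss functions give sufficient conditions as well as necessary ones, if one is taken for each of suitable walls of a triangulation (Proposition~\ref{walls}). Non-resonance is then automatic. The second concerns the four numbers $a,c-a,-b,b-c$ of an algebraic Gauss function. The sum of two of them nearly always has denominator at most 5, while the numbers themselves seldom do (Lemma~\ref{facts}). In several variables, a sum for one Gauss function is often one of the four numbers of another, and few possibilities survive.

Several ingredients are borrowed. The points $p_I$ in Proposition~\ref{walls} come from Beukers' upper bound for the number of apexpoints. Comparing their heights is a combinatorial counterpart of the signature formulas in \cite{GM,Ver}. The condition that we call definiteness is the one studied for $F_D$ in \cite{CW,GV}. The identifications between different series are in \cite{Bod}; they, and the link between $H_4$ and $F_2$, reflect classical transformations \cite{Erd}. The form of the answer for $F_4$ is Kato's, and the symmetry that we use for $F_C$ is visible in Goto's theorem.

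\subsection{Some general theory}

Let $\A=\{\vect a_1,\ldots,\vect a_N\}$ generate $\Z^r$, and let a linear form $h$, the \emph{height}, equal 1 on $\A$. Put $C(\A)=\R_{\ge0}\A$. We call $\A$ \emph{saturated} if $C(\A)\cap\Z^r=\Z_{\ge0}\A$. Its \emph{volume} is that of its convex hull, normalized so that a basis of $\Z^r$ has volume 1. The GKZ system $H_\A(\alpha)$ consists of the equations $\sum \vect a_iy_i\partial_i\Phi=\alpha\Phi$ and $\partial^{l_+}\Phi=\partial^{l_-}\Phi$, where $l=l_+-l_-$ runs over the integer relations of $\A$. If $\sum\gamma_i\vect a_i=\alpha$, it has the formal solution $\Phi_\gamma=\sum_l y^{\gamma+l}/\Gamma(\gamma+l+1)$.

The system is \emph{non-resonant} if $\alpha+\Z^r$ misses the boundary of $C(\A)$. Equivalently, no primitive integral form defining a facet is integral on $\alpha$. The system is then irreducible \cite[Theorem 2.11]{GKZ}, so one non-zero solution is algebraic if and only if all are. Conversely, irreducibility implies non-resonance unless $\A$ is a pyramid \cite{SW}, and no pyramid occurs below.

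Since $1/(c)_l=(-1)^l(1-c)_{-l}$, each of our series has the shape
\[
\sum_{\vect m\in\Z_{\ge0}^n}(p_1)_{l_1(\vect m)}\cdots(p_r)_{l_r(\vect m)}\frac{\vect z^{\vect m}}{\vect m!}
\]
up to the signs of the variables, with linear forms $l_j$. Let $\A$ consist of the standard basis of $\Z^r$ and of the vectors $w_i=(l_1(e_i),\ldots,l_r(e_i))$ for $1\le i\le n$. Let $\alpha=-(p_1,\ldots,p_r)$. The series is $\Phi_{(\alpha,0)}$ up to a monomial factor and a monomial substitution, and as in \cite{Bod} we identify it with $H_\A(\alpha)$. We call it \emph{good} if it is non-resonant and algebraic.

We label the basis vectors by the parameters of the series and work with $\beta=-\alpha$ modulo $\Z^r$. Thus a parameter $a$ in the numerator contributes $ae_a$ to $\beta$, and a parameter $c$ in the denominator contributes $-ce_c$. For the Gauss function, $w_1=e_a+e_b-e_c$ and $\beta=ae_a+be_b-ce_c$.

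\begin{rmk}
Only rational parameters need be considered. Suppose that the series is good, with $\alpha\in\C^r$. By irreducibility, every solution is $y^{(\alpha,0)}$ times an algebraic function. Given $j\le r$, write $\alpha=\sum\gamma_i\vect a_i$ with $\gamma$ supported on an independent subset of $\A$ that omits $e_j$. Then $\Phi_\gamma$ converges on an open set \cite[\S3]{Sti}. It is not zero: the $\vect a_i$ with $\gamma_i\notin\Z$ lie in no proper face, so some relation is positive at all other points of $\A$, and a large multiple of it gives a non-zero term. Hence $\gamma-(\alpha,0)$ is rational, and so is $\alpha_j$.
\end{rmk}

From now on \emph{parameters are elements of $\Q/\Z$}, and $\fp x\in[0,1)$ is the fractional part of $x$. A \emph{conjugate} of a tuple is its image under an automorphism of $\Q/\Z$, that is, its product with an integer prime to its denominators. Conjugation fixes $\half$ and preserves non-resonance.

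Put $K=(\beta+\Z^r)\cap C(\A)$. An \emph{apexpoint} of $\beta$ is a point $p\in K$ such that $p-q\notin C(\A)$ for all other $q\in K$. The points of least height in $K$ are apexpoints.

\begin{thm}[Beukers {\cite[Theorem 1.10]{Beu}}]\label{beukers}
Let $\A$ be saturated and let $H_\A(\alpha)$ be non-resonant, with $\alpha\in\Q^r$. Its solutions are algebraic if and only if, for every conjugate of $\alpha$, the number of apexpoints equals the volume of $\A$.
\end{thm}

As $\beta$ is a conjugate of $\alpha$, we may apply this to $\beta$. The criterion does not depend on a basis of $\Z^r$. So if two series arise from one pair $(\A,\beta)$ by different choices of a basis inside $\A$, both are good or neither is. We call such series \emph{equivalent}.

\begin{defn}\label{definite}
A tuple $(x_1,\ldots,x_N)$ of non-zero elements of $\Q/\Z$ with sum 0 is \emph{definite} if $\sum\fp{x_i}\in\{1,N-1\}$, and the same holds for all its conjugates. We call $(a,b,c)$ a \emph{Gauss triple} if
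\[
T(a,b,c)=(a,\ c-a,\ -b,\ b-c)
\]
is definite. We call $(a,c)$ a \emph{quadratic pair} if $a\ne0$, $a\ne 2c$, and either $c=\half$ or the quadruple $T(a,c+\half,2c)=(a,2c-a,\half-c,\half-c)$ is definite.
\end{defn}

If the entries of $T(a,b,c)$ are non-zero, their fractional parts add up to 1, plus 1 if $\fp a>\fp c$, plus 1 if $\fp b<\fp c$. So $(a,b,c)$ is a Gauss triple if and only if all its conjugates \emph{interlace}: $a$ and $b$ lie in different components of $(\R/\Z)\setminus\{0,c\}$.

Our first criterion applies to $F_D$, $G_1$, $G_2$, $G_3$, $H_3$ and $H_6$.

\begin{prop}\label{rows}
Suppose that $\A\subset\Z^{m+1}$ consists of $m$ \emph{rows} $(\vect a_{i0},\ldots,\vect a_{id_i})$ with $d_i\ge1$, which are arithmetic progressions with the same difference. For $\beta=\sum\beta_{ij}\vect a_{ij}$ put
\[
\tau_i=\sum_j\beta_{ij},\qquad \sigma=\sum_{i,j}j\beta_{ij},\qquad \sigma'=\sum_{i,j}(d_i-j)\beta_{ij}.
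\]
Let $x$ be the tuple formed by $\sigma$, $\sigma'$ and $d_i$ copies of $-\tau_i$ for each $i$. The system is good if and only if either $x$ is definite, or $m=1$, $\tau_1=0$ and $\sigma\neq0$.
\end{prop}

\begin{proof}
Choose coordinates $(t,s)\in\Z^m\times\Z$ in which $\vect a_{ij}=(e_i,j)$. Then $\beta=(\tau,\sigma)$, and $C(\A)$ is given by $t_i\ge0$ and $0\le s\le\sum d_it_i$. Hence $\A$ is saturated, of volume $D=\sum d_i$. Non-resonance means that $\sigma,\sigma'\ne0$ and, if $m\ge2$, that all $\tau_i\ne0$.

Assume this, and take $0\le\tau_i<1$ and $0<\sigma<1$. Put $\omega=\sum d_i\tau_i$ and $\nu=\fl{\omega-\sigma}+1$. For $k\in\Z_{\ge0}^m$, the fibre of $K$ over $t=\tau+k$ consists of the first $\nu+\sum d_ik_i$ of the values $s=\sigma,\sigma+1,\ldots$. Adding row $i$ to a non-empty fibre over $t$ fills the fibre over $t+e_i$. So if $\nu>0$, the apexpoints are the $\nu$ points over $\tau$. If $\nu=0$, they are the $D$ points over $\tau+e_1,\ldots,\tau+e_m$. Thus there are $D$ apexpoints exactly when $\nu\in\{0,D\}$.

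If $m=1$ and $\tau_1=0$, then $\nu=0$ for every conjugate. Otherwise the $D+2$ entries of $x$ are non-zero and
\[
\textstyle\sum\fp{x_j}=\sigma+\fp{\omega-\sigma}+D-\omega=D+1-\nu.
\]
Now apply Theorem~\ref{beukers}.
\end{proof}

For the other series we use a \emph{unimodular triangulation}: a set $\trian$ of bases $I\subset\A$ of $\Z^r$ whose cones cover $C(\A)$ and have disjoint interiors. If one exists, $\A$ is saturated and has volume $|\trian|$.

\begin{defn}
A \emph{short wall} is a pair $I=E\cup\{u\}$, $J=E\cup\{v\}$ in $\trian$ with a relation $u+v=f+g$, where $f,g\in E$. Let $a,b,-c$ be the coordinates of $\beta$ at $f,g,u$ in the basis $I$. The wall is \emph{algebraic} if either $f\ne g$ and $(a,b,c)$ is a Gauss triple, or $f=g$ and $(a,c)$ is a quadratic pair.
\end{defn}

In the basis $J$ the coordinate at $v$ is $c$. Those at $f,g$ become $a-c,b-c$, or $a-2c$ if $f=g$, and the others do not change. The quadruple of Definition~\ref{definite} only changes in sign and order, so the definition is symmetric in $I$ and $J$.

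\begin{prop}\label{walls}
Let $W$ be a set of short walls that connects $\trian$, such that every point of $\A$ occurs in the relation of some wall in $W$. The system is good if and only if all walls in $W$ are algebraic.
\end{prop}

\begin{proof}
For $I\in\trian$, let $p_I\in K$ be the point whose coordinates in the basis $I$ are the fractional parts of those of $\beta$. Every point of $K$ lies in some $p_I+\Z_{\ge0}I$. Hence there are $|\trian|$ apexpoints if and only if the $p_I$ are distinct apexpoints. Call $\beta$ \emph{generic} if its coordinates in all bases $I\in\trian$ are non-integral.

Let $\beta$ be generic, and consider a short wall. If $f\ne g$, then
\[
p_J=p_I+v-\varepsilon f-\varepsilon'g,\qquad \varepsilon=\fl{\fp a+\fp{-c}},\quad \varepsilon'=\fl{\fp b+\fp{-c}},
\]
and we put $\kappa=\varepsilon+\varepsilon'$. If $f=g$, then $p_J=p_I+v-\kappa f$ with $\kappa=\fl{\fp a+2\fp{-c}}$. In both cases $\kappa\in\{0,1,2\}$, and
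\begin{equation}\label{kappa}
p_J=p_I+v\ \text{ if }\kappa=0,\qquad h(p_J)=h(p_I)\ \text{ if }\kappa=1,\qquad p_I=p_J+u\ \text{ if }\kappa=2.
\end{equation}
The wall is algebraic if and only if $\kappa=1$ for all conjugates. Indeed, for $f\ne g$, the equation $\kappa=1$ says that $(a,b,c)$ interlaces. For $f=g$ and $c=\half$ it always holds. For $f=g$ and $c\ne\half$, the fractional parts of $(a,2c-a,\half-c,\half-c)$ add up to $\fl{\fp a+2\fp{\half-c}}+1$, which has the same parity as $\kappa$.

Suppose that the system is good. If a coordinate of $\beta$ in a basis $I$ were integral, $p_I$ would lie on the boundary of the cone of $I$. By non-resonance it is interior to $C(\A)$, so it would lie in the cone of another basis $J$. Being an apexpoint, it would equal $p_J$, which is impossible. So $\beta$ is generic. By \eqref{kappa}, $\kappa=1$ for all conjugates, and all short walls are algebraic.

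Conversely, suppose that the walls in $W$ are algebraic. Given $I\in\trian$ and a point of $I$, walk from $I$ through walls of $W$ until that point first occurs in a relation. Its coordinate has not changed on the way, and it is non-integral because this last wall is algebraic. So $\beta$ is generic. Each facet of $C(\A)$ lies in a coordinate hyperplane of some $I$, so the system is non-resonant. Each $p_I$ is interior to its cone, so the $p_I$ are distinct. By \eqref{kappa} they all have the same height. This is the least height in $K$, so they are apexpoints. The same holds for all conjugates, and Theorem~\ref{beukers} applies.
\end{proof}

All triangulations that we need are obtained from a single basis by repeating the following step.

\begin{lem}[doubling]\label{double}
Let $\trian'$ be a unimodular triangulation of $\A'\subset\Z^{r-1}$, connected by a set $W'$ of short walls. Let $f,g$ lie in a common member of $\trian'$, and put $u=e_r$ and $v=f+g-u$. Then the bases $I\cup\{u\}$ and $I\cup\{v\}$, for $I\in\trian'$, form a unimodular triangulation of $\A'\cup\{u,v\}$. It is connected by the two copies of $W'$ together with the short walls between $I\cup\{u\}$ and $I\cup\{v\}$ for $f,g\in I$.
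\end{lem}

\begin{proof}
As $u+v\in C(\A')$, the new cone is the union of $C(\A')+\R_{\ge0}u$ and $C(\A')+\R_{\ge0}v$. These lie on opposite sides of $\R^{r-1}$. The last statement is immediate.
\end{proof}

\subsection{The Gauss hypergeometric function}

The Gauss function has the rows $(e_a,e_c)$ and $(w_1,e_b)$. By Proposition~\ref{rows} it is good if and only if $(a,b,c)$ is a Gauss triple. The \emph{exponents} of a quadruple $x$ with sum 0 are $x_1+x_2$, $x_1+x_3$ and $x_1+x_4$, taken up to sign and order. They do not depend on the order of $x$. Those of $T(a,b,c)$ are $c$, $a-b$ and $a+b-c$.

Schwarz \cite{Sch} describes the irreducible algebraic Gauss functions by the rational numbers $(\lambda,\mu,\nu)=(1-c,c-a-b,b-a)$, up to permutations, sign changes and addition of integer triples with even sum. His list consists of $(\half,\half,s)$ with $s\in\Q\setminus\Z$, the eleven triples of Table~\ref{schwarz}, and $(\frac23,\frac13,\frac15)$, $(\frac35,\frac25,\frac13)$, $(\frac12,\frac25,\frac13)$. Up to sign and order,
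\[
T(a,b,c)=\half(\lambda+\mu+\nu-1,\ 1+\lambda-\mu-\nu,\ 1-\lambda+\mu-\nu,\ 1-\lambda-\mu+\nu),
\]
and Schwarz' operations only affect the sign and the order. The last three triples give 7 times the last three quadruples of the table. So, up to order, the definite quadruples are the \emph{dihedral} ones,
\[
(r,\ r,\ \half-r,\ \half-r)\qquad\text{with }2r\ne0,
\]
and the \emph{exceptional} ones, which are the conjugates of those in Table~\ref{schwarz}.

\begin{table}[htb]
\centering
\caption{The exceptional definite quadruples}\label{schwarz}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll@{\qquad\qquad}ll}
\hline
$(\lambda,\mu,\nu)$ & quadruple & $(\lambda,\mu,\nu)$ & quadruple\\
\hline
$(\frac23,\frac13,\frac13)$ & $(1,3,1,1)/6$ & $(\frac12,\frac25,\frac15)$ & $(1,9,7,3)/20$\\
$(\frac45,\frac15,\frac15)$ & $(1,7,1,1)/10$ & $(\frac12,\frac13,\frac14)$ & $(1,11,7,5)/24$\\
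$(\frac25,\frac25,\frac25)$ & $(1,3,3,3)/10$ & $(\frac25,\frac13,\frac13)$ & $(1,11,9,9)/30$\\
$(\frac12,\frac13,\frac13)$ & $(1,5,3,3)/12$ & $(\frac23,\frac15,\frac15)$ & $(1,19,5,5)/30$\\
$(\frac23,\frac14,\frac14)$ & $(1,7,2,2)/12$ & $(\frac12,\frac13,\frac15)$ & $(1,29,19,11)/60$\\
$(\frac35,\frac13,\frac15)$ & $(1,8,4,2)/15$ & &\\
\hline
\end{tabular}
\end{table}

If an exceptional quadruple of order $N$ has the entry $1/N$, then up to order it is itself in the table. Indeed, in each line the numerators prime to $N$ form a group that permutes the entries, except that the two lines with $N=10$ are conjugate to each other.

Call an element of $\Q/\Z$ \emph{small} if its order is 2, 3, 4 or 5. A sum of two small elements of coprime orders is not small. Hence
\begin{equation}\label{small}
\text{if $u$, $v$ and $u+v$ are small, they all lie in one subgroup of order 3, 4 or 5.}
\end{equation}

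\begin{lem}\label{facts}
Let $x$ be a definite quadruple.
\begin{itemize}
\item[(i)] Its exponents are non-zero. If $x_1+x_2$ is not small, then the other two exponents equal $\half$, and $x_1=x_2$ and $x_3=x_4=\half-x_1$.
\item[(ii)] If $x$ has a small entry $p$, then up to order $x$ is one of
\[
(p,p,\half-p,\half-p),\qquad \pm(3,1,1,1)/6,\qquad \pm(3,3,1,5)/12,
\]
with $p$ in the first place. In particular, all small entries of $x$ are equal.
\item[(iii)] The exponents do not all have order 4. If they all have order 5, they agree up to sign.
\item[(iv)] Two different elements of $\Q/\Z$ occur together in at most one exceptional quadruple, up to order. They occur together in a dihedral one only if their sum is $\half$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i)--(iii) are read off from the list. For the last claim of (ii), note that by \eqref{small} the elements $p$ and $\half-p$ are both small only if both equal $\frac14$ or both equal $\frac34$. For (iv), one of any two different entries of an exceptional quadruple has the full order $N$, and we may conjugate it to $1/N$. Two lines of the table with the same $N$ have no other entry in common.
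\end{proof}

Below, (i)--(iv) always refer to this lemma.

\section{The Appell--Lauricella functions}

In this section $\vect m$ runs over $\Z_{\ge0}^n$, and we write $|\vect m|=\sum m_i$ and $(\vect b)_{\vect m}=\prod(b_i)_{m_i}$. For $I\subseteq\{1,\ldots,n\}$ we put $c_I=\sum_{i\in I}c_i$.

\subsection{The Appell $F_1$ and Lauricella $F_D$ functions}

For the series
\[
F_D(a,\vect b,c|\vect z)=\sum\frac{(a)_{|\vect m|}(\vect b)_{\vect m}}{(c)_{|\vect m|}\,\vect m!}\vect z^{\vect m}
\]
we have $w_i=e_a+e_{b_i}-e_c$. The rows $(e_a,e_c)$ and $(w_i,e_{b_i})$ give
\[
x=(b_1+\cdots+b_n-c,\ a,\ c-a,\ -b_1,\ldots,-b_n).
\]

\begin{lem}\label{long}
Up to order, the definite tuples with $N\ge5$ entries are $\pm(1,1,1,1,2)/6$ and $\pm(1,1,1,1,1,1)/6$.
\end{lem}

\begin{proof}
These tuples are definite, since their only conjugates are $\pm x$. Let $x$ be definite. After a change of sign we may regard the $x_i$ as positive real numbers with sum 1. Merging two entries into their sum gives a definite tuple again: for each conjugate, this is clear for the choice of sign that makes the fractional parts add up to 1.

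Let $N=5$. If $x_1+x_2$ were not small, (i) applied to $(x_1,x_2,x_3,x_4+x_5)$ would give $x_3=x_4+x_5$. Likewise $x_4=x_3+x_5$, which is absurd. So every sum of two entries is small. Now arrange that $x_1\le\cdots\le x_5$. The last entry of $(x_1,x_2,x_3,x_4+x_5)$ is small and is not repeated. By (ii), $x_1=x_2=x_3=\frac16$ and $x_4+x_5=\half$. The small numbers $x_1+x_4$ and $x_1+x_5$ lie in $[\frac13,\frac12]$ and add up to $\frac56$, so they are $\frac13$ and $\frac12$. Hence $x=(1,1,1,1,2)/6$.

If $N\ge6$, we can merge down to five entries while leaving any chosen entry alone. So all $x_i\ge\frac16$, which forces $N=6$ and $x_i=\frac16$.
\end{proof}

Proposition~\ref{rows} now gives the following, the five pairs for $F_1$ corresponding to the five places of the entry $\pm\frac13$ in $x$.

\begin{thm}
$F_1$ is non-resonant and algebraic exactly when $\pm(a,b_1,b_2,c)$ is one of
\[
(\tfrac16,\tfrac56,\tfrac56,\tfrac13),\quad(\tfrac13,\tfrac56,\tfrac56,\tfrac12),\quad(\tfrac16,\tfrac56,\tfrac56,\tfrac12),\quad(\tfrac16,\tfrac23,\tfrac56,\tfrac13),\quad(\tfrac16,\tfrac56,\tfrac23,\tfrac13).
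\]
For $n=3$, $F_D$ is non-resonant and algebraic exactly when $(a,\vect b,c)=\pm(\frac16,\frac56,\frac56,\frac56,\frac13)$. For $n\ge4$ it never is.
\end{thm}

\subsection{The Appell $F_2$ and Lauricella $F_A$ functions}

Consider
\[
F_A(a,\vect b,\vect c|\vect z)=\sum\frac{(a)_{|\vect m|}(\vect b)_{\vect m}}{(\vect c)_{\vect m}\,\vect m!}\vect z^{\vect m}.
\]
Start from the basis $\{e_a,e_{b_1},\ldots,e_{b_n}\}$ and double $n$ times, using $e_{c_j}+w_j=e_a+e_{b_j}$. By Proposition~\ref{walls}, $F_A$ is good if and only if
\begin{equation}\label{FA}
(a-c_I,\ b_j,\ c_j)\text{ is a Gauss triple whenever }j\notin I.
\end{equation}

\begin{lem}\label{F2key}
If $F_2$ is good, then $2a=c_1+c_2$, and $c_1,c_2$ are not both $\half$. If $c_2\ne\half$, then $c_2=2b_2$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the closed arc of $\R/\Z$ with endpoints $a$ and $a-c_2$ that contains $z_1=a-b_2$. By symmetry about its midpoint, it also contains $z_2=a+b_2-c_2$. Interlacing of $(a,b_2,c_2)$ says that $0\notin\Lambda$, and interlacing of $(a-c_1,b_2,c_2)$ says that $c_1\notin\Lambda$. So $\Lambda$ lies in the component of $a$ in $(\R/\Z)\setminus\{0,c_1\}$. In particular $c_1$ and $c_2$ are not both $\half$. Moreover $(z_1,b_1,c_1)$ and $(z_2,b_1,c_1)$ interlace, because $(a,b_1,c_1)$ does. This holds for all conjugates, so both are Gauss triples.

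By symmetry in the two indices we may assume that $c_2\ne\half$. The exponents of $T(a,b_2,c_2)$ are $c_2,z_1,z_2$, and those of $T(a-c_1,b_2,c_2)$ are $c_2,z_1-c_1,z_2-c_1$. By (i), $z_i$ and $c_1-z_i$ are small. They are entries of $T(z_i,b_1,c_1)$, so they are equal by (ii). Thus $2z_1=2z_2=c_1$.

If $z_1\ne z_2$, they differ by $\half$, so by \eqref{small} they are $\frac14$ and $\frac34$, and $c_1=\half$. Then $\{0,c_1\}$ separates two points of $\Lambda$, which is impossible. Hence $z_1=z_2$. This gives $c_2=2b_2$ and $c_1=2z_1=2a-c_2$.
\end{proof}

\begin{thm}\label{F2}
$F_2$ is non-resonant and algebraic if and only if $2a=c_1+c_2$ and both $(a,b_1,c_1)$ and $(a,b_2,c_2)$ are Gauss triples. Up to conjugation and interchange of the indices, the solutions $(a,b_1,b_2,c_1,c_2)$ are
\begin{gather*}
(\tfrac12,\tfrac16,\tfrac56,\tfrac13,\tfrac23),\quad(\tfrac16,\tfrac56,\tfrac56,\tfrac23,\tfrac23),\quad(\tfrac1{10},\tfrac7{10},\tfrac9{10},\tfrac25,\tfrac45),\quad(\tfrac1{30},\tfrac7{10},\tfrac56,\tfrac25,\tfrac23),\\
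(\tfrac1{12},b_1,\tfrac56,\tfrac12,\tfrac23)\quad\text{with }b_1\in\{\tfrac7{12},\tfrac34,\tfrac{11}{12}\}.
\end{gather*}
For $n\ge3$, no $F_A$ is non-resonant and algebraic.
\end{thm}

\begin{proof}
If $2a=c_1+c_2$, then $T(a-c_2,b_1,c_1)$ is a permutation of $T(a,b_1,c_1)$, and likewise with the indices interchanged. So the first statement follows from \eqref{FA} and Lemma~\ref{F2key}.

To list the solutions, assume that $c_2\ne\half$ and put $y=c_2-a$. The two quadruples are
\[
(a,\ y,\ -b_2,\ -b_2)\qquad\text{and}\qquad(a,\ -y,\ -b_1,\ b_1-c_1).
\]
The first is not dihedral, since $a-y=c_1\ne0$ and $a+y=c_2\ne\half$. So $(a,y)$ is what remains of an exceptional quadruple when two equal entries are deleted, and $a+y\neq\half$. By Table~\ref{schwarz}, up to conjugation $(a,y)$ is one of
\[
(3,1)/6,\quad(1,3)/6,\quad(1,7)/10,\quad(1,3)/10,\quad(1,7)/12,\quad(1,19)/30,\quad(1,11)/30.
\]
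In each case $(a,-y)$ lies in an exceptional quadruple, which is unique by (iv). Only $(a,-y)=(1,5)/12$ also lies in a dihedral one. These quadruples give the stated tuples.

Let $n\ge3$ and let $F_A$ be good. For distinct $i,j,l$, condition \eqref{FA} shows that $F_2(a',b_i,b_j,c_i,c_j)$ is good both for $a'=a$ and for $a'=a-c_l$. Hence $2a=c_i+c_j=2a-2c_l$. As $c_l\ne0$, we get $c_l=\half$ for every $l$, contrary to Lemma~\ref{F2key}.
\end{proof}

\subsection{The Appell $F_3$ and Lauricella $F_B$ functions}

The series
\[
F_B(\vect a,\vect b,c|\vect z)=\sum\frac{(\vect a)_{\vect m}(\vect b)_{\vect m}}{(c)_{|\vect m|}\,\vect m!}\vect z^{\vect m}
\]
arises from the set $\A$ of $F_A$ when each basis vector $e_{b_i}$ is replaced by $w_i$. Indeed, $e_{b_i}=w_i+e_{c_i}-e_a$, and the vector $\beta$ of $F_A$ becomes $\sum b_iw_i+\sum(b_i-c_i)e_{c_i}-(\sum b_i-a)e_a$. So $F_A(a,\vect b,\vect c)$ is equivalent to $F_B(\vect b,\vect b-\vect c,\sum b_i-a)$. This substitution is invertible, and Theorem~\ref{F2} becomes:

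\begin{thm}
Up to conjugation, interchange of the indices, and interchange of $a_i$ with $b_i$ for either $i$, the tuples $(a_1,a_2,b_1,b_2,c)$ for which $F_3$ is non-resonant and algebraic are
\begin{gather*}
(\tfrac16,\tfrac16,\tfrac56,\tfrac56,\tfrac12),\quad(\tfrac1{10},\tfrac3{10},\tfrac9{10},\tfrac7{10},\tfrac12),\quad(\tfrac16,\tfrac1{10},\tfrac56,\tfrac9{10},\tfrac12),\\
(\tfrac14,\tfrac16,\tfrac34,\tfrac56,\tfrac12),\quad(\tfrac16,\tfrac1{12},\tfrac56,\tfrac7{12},\tfrac13).
\end{gather*}
For $n\ge3$, no $F_B$ is non-resonant and algebraic.
\end{thm}

The preprint version of \cite{Bod} mentions only the simultaneous interchange of $\vect a$ and $\vect b$. The separate interchanges leave the series unchanged and must be included.

\subsection{The Appell $F_4$ and Lauricella $F_C$ functions}

For
\[
F_C(a,b,\vect c|\vect z)=\sum\frac{(a)_{|\vect m|}(b)_{|\vect m|}}{(\vect c)_{\vect m}\,\vect m!}\vect z^{\vect m}
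\]
we start from $\{e_a,e_b\}$ and double $n$ times, using $e_{c_j}+w_j=e_a+e_b$. Thus $F_C$ is good if and only if
\begin{equation}\label{FC}
(a-c_I,\ b-c_I,\ c_j)\text{ is a Gauss triple whenever }j\notin I.
\end{equation}
Put $\theta_0=b-a$, $\theta_j=c_j$ for $j\ge1$, and $\delta=a+b-\sum c_j$. The triple in \eqref{FC} has exponents $\theta_0$, $\theta_j$ and $\delta+\sum_{m\ne0,j}\pm\theta_m$, where the sign is negative for $m\in I$.

The pair $e_{c_1},w_1$ can take the place of $e_a,e_b$. Replacing the basis vector $e_b$ by $w_1$ shows that $F_C(a,b,c_1,c_2,\ldots)$ is equivalent to $F_C(b-c_1,b,b-a,c_2,\ldots)$. This substitution exchanges $\theta_0$ and $\theta_1$ and fixes $\delta$. So we may permute $\theta_0,\ldots,\theta_n$ freely.

\begin{lem}\label{FCkey}
Let $F_C$ be good, and let $i,j,l\in\{0,\ldots,n\}$ be distinct with $\theta_i,\theta_j\ne\half$. Then $\delta'=\delta+\sum_{m\ne i,j,l}\pm\theta_m$ vanishes for every choice of signs.
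\end{lem}

\begin{proof}
By the symmetry, each of the six triples
\[
(\theta_i,\theta_j,\delta'\pm\theta_l),\qquad(\theta_i,\theta_l,\delta'\pm\theta_j),\qquad(\theta_j,\theta_l,\delta'\pm\theta_i)
\]
consists of the exponents of a definite quadruple. Each of the numbers $\theta_m$ and $\delta'\pm\theta_m$, for $m=i,j,l$, appears in one of them alongside $\theta_i$ or $\theta_j$. So they are all small, by (i). Let $G$ be the group generated by $\theta_i$, which has order 3, 4 or 5. Applying \eqref{small} to $2\theta_i=(\delta'+\theta_i)-(\delta'-\theta_i)$ gives $\delta'\in G$.

Suppose that $\delta'\ne0$. Then $\delta'$ is small, and by \eqref{small} the three $\theta_m$ lie in $G\setminus\{0,\pm\delta'\}$. This set is empty if $|G|=3$. If $|G|=4$, then $\delta'=\half$, and $\theta_i,\theta_j,\delta'+\theta_l$ all have order 4. If $|G|=5$, each $\theta_m$ is $\pm2\delta'$, and $(\pm2\delta',\pm2\delta',-\delta')$ is one of the six triples. Both cases contradict (iii).
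\end{proof}

\begin{lem}\label{drop}
Let $n\ge2$. Suppose that $c_n=\half$ and that one of $\theta_0,\ldots,\theta_{n-1}$ is $\half$. Then $F_C(a,b,c_1,\ldots,c_n)$ is good if and only if $F_C(a,b,c_1,\ldots,c_{n-1})$ is good.
\end{lem}

\begin{proof}
Permuting $\theta_0,\ldots,\theta_{n-1}$ in both functions, we may assume that $b=a+\half$. The conditions \eqref{FC} with $j<n$ are those for $n-1$ variables, since adding $n$ to $I$ only exchanges $a-c_I$ and $b-c_I$. They imply that $a-c_I$ and $b-c_I$ are non-zero. The quadruples for $j=n$ are then dihedral.
\end{proof}

\begin{thm}\label{F4}
$F_4$ is non-resonant and algebraic if and only if $(a,b,c_1)$ and $(a,b,c_2)$ are Gauss triples and either $a+b=c_1+c_2$ or at least two of $b-a,c_1,c_2$ equal $\half$.

For $n\ge3$, $F_C$ is non-resonant and algebraic if and only if, after permuting the $c_j$, we have $c_3=\cdots=c_n=\half$, the function $F_4(a,b,c_1,c_2)$ is non-resonant and algebraic, and at least one of $b-a,c_1,c_2$ equals $\half$.
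\end{thm}

\begin{proof}
Let $n=2$. The conditions are necessary by \eqref{FC} and Lemma~\ref{FCkey}. If $a+b=c_1+c_2$, then $T(a-c_2,b-c_2,c_1)$ is a permutation of $-T(a,b,c_1)$, and likewise with the indices interchanged. So \eqref{FC} holds. If two of the $\theta_m$ equal $\half$, use Lemma~\ref{drop}.

Let $n\ge3$ and let $F_C$ be good. Suppose that $\theta_i,\theta_j\ne\half$ with $i\ne j$. For any third index $m$, choose a fourth index $l$. Lemma~\ref{FCkey}, with both signs of $\theta_m$, gives $2\theta_m=0$, so $\theta_m=\half$. Thus at most two of $\theta_0,\ldots,\theta_n$ differ from $\half$. We can therefore order the $c_j$ so that $c_3=\cdots=c_n=\half$ and one of $\theta_0,\theta_1,\theta_2$ is $\half$. For any such parameters, Lemma~\ref{drop} shows that $F_C$ is good if and only if $F_4(a,b,c_1,c_2)$ is good.
\end{proof}

\begin{rmk}
Since $T(a,b,a+b-c)$ is a permutation of $T(a,b,c)$, the solutions for $F_4$ can be written down directly. Each Gauss triple $(a,b,c)$ gives $(a,b,c,a+b-c)$. If $c=\half$ or $b-a=\half$, it also gives $(a,b,c,\half)$ and $(a,b,\half,c)$. There are no others. Writing out the Gauss triples gives the tables for $F_4$ and $F_C$ in \cite{Bod}. In particular, for every $n\geq2$ and every $r$ with $2r\ne0$, the tuples
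\[
(r,-r,\half,\half),\qquad(r,r+\half,\half,\half),\qquad(r,r+\half,\half,2r),
\]
completed by $c_3=\cdots=c_n=\half$, give non-resonant algebraic $F_C$ functions.
\end{rmk}

\section{The Horn $G$ functions}

From here on, sums run over $m,n\ge0$. For the three $G$ functions, Proposition~\ref{rows} produces a tuple $x$ with five entries. By Lemma~\ref{long} it is definite exactly when it is a permutation of $\pm(1,1,1,1,2)/6$, so it only remains to choose the place of the entry $\pm\frac13$.

\subsection{The Horn $G_1$ function}

The series
\[
G_1(a,b_1,b_2|z_1,z_2)=\sum\frac{(a)_{m+n}(b_1)_{n-m}(b_2)_{m-n}}{m!\,n!}z_1^mz_2^n
\]
has the rows $(e_{b_1},e_{b_2})$ and $(w_2,e_a,w_1)$. Hence $x=(a+b_2,\ a+b_1,\ -b_1-b_2,\ -a,\ -a)$.

\begin{thm}
$G_1$ is non-resonant and algebraic exactly when $\pm(a,b_1,b_2)$ is $(\frac16,\frac23,\frac12)$, $(\frac16,\frac12,\frac23)$ or $(\frac16,\frac23,\frac23)$.
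\end{thm}

\subsection{The Horn $G_2$ function}

For
\[
G_2(a_1,a_2,b_1,b_2|z_1,z_2)=\sum\frac{(a_1)_m(a_2)_n(b_1)_{n-m}(b_2)_{m-n}}{m!\,n!}z_1^mz_2^n
\]
the rows are $(e_{b_1},e_{b_2})$, $(e_{a_1},w_1)$ and $(w_2,e_{a_2})$. Hence $x=(a_2+b_2,\ a_1+b_1,\ -b_1-b_2,\ -a_1,\ -a_2)$.

\begin{thm}
$G_2$ is non-resonant and algebraic exactly when $\pm(a_1,a_2,b_1,b_2)$ or $\pm(a_2,a_1,b_2,b_1)$ is $(\frac16,\frac16,\frac12,\frac23)$, $(\frac16,\frac16,\frac23,\frac23)$ or $(\frac13,\frac16,\frac12,\frac23)$.
\end{thm}

\subsection{The Horn $G_3$ function}

The series
\[
G_3(a_1,a_2|z_1,z_2)=\sum\frac{(a_1)_{2n-m}(a_2)_{2m-n}}{m!\,n!}z_1^mz_2^n
\]
has the single row $(w_2,e_{a_1},e_{a_2},w_1)$. Hence $x=(a_1+2a_2,\ 2a_1+a_2,\ -\tau,\ -\tau,\ -\tau)$ with $\tau=a_1+a_2$, and the second alternative of Proposition~\ref{rows} occurs as well.

\begin{thm}
$G_3$ is non-resonant and algebraic exactly when either $a_1=-a_2\ne0$, or $\pm(a_1,a_2)$ is $(\frac12,\frac13)$ or $(\frac13,\frac12)$.
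\end{thm}

The restriction $a_1\ne0$ appears in \cite{Beu} but is left out of the statement in the preprint version of \cite{Bod}.

\section{The Horn $H$ functions}

\subsection{The Horn $H_1$ function}

Consider
\[
H_1(a,b,c,d|z_1,z_2)=\sum\frac{(a)_{m-n}(b)_{m+n}(c)_n}{(d)_m\,m!\,n!}z_1^mz_2^n.
\]
Start from $\{e_b,e_c\}$ and double twice, using $e_a+w_2=e_b+e_c$ and then $e_d+w_1=e_a+e_b$. The three walls have the triples $(a,b,d)$, $(b,c,-a)$ and $(b-d,c,d-a)$. Put $(p,q,r,s)=T(a,b,d)$. Then $H_1$ is good if and only if the quadruples
\[
T_0=(p,q,r,s),\qquad T_1=(r,\ p-r,\ c,\ -p-c),\qquad T_2=(s,\ q-s,\ -c,\ c-q)
\]
are definite. This condition is invariant under the exchange of $(p,r,c)$ with $(q,s,-c)$.

\begin{thm}
$H_1$ is non-resonant and algebraic exactly when $\pm(a,b,c,d)$ is $(\frac13,\frac56,\frac12,\frac23)$, $(\frac14,\frac{11}{12},\frac16,\frac12)$ or $(\frac14,\frac7{12},\frac56,\frac12)$.
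\end{thm}

\begin{proof}
Suppose that the three quadruples are definite and that $p$ is not small. Then (i) for $T_1$ gives $p=2r$ and $c=\half-r$. If $q$ were not small either, we would also have $-c=\half-s$, and the exponent $r+s$ of $T_0$ would vanish. So $q$ is small, and (ii) applies to $T_0$. Now $r$ and $2r$ are two different entries of $T_0$ that are not small, and no quadruple in (ii) has such a pair. Hence $p$ is small, and by symmetry so is $q$. By (ii), $p=q$, and there are two cases.

If $T_0$ is exceptional, it is conjugate to $(3,3,1,5)/12$ in this order. Then $T_1$ begins with $(1,2)/12$ and $T_2$ with $(5,10)/12$. By (iv), $T_1$ gives $c\in\{\frac2{12},\frac7{12}\}$ and $T_2$ gives $c\in\{\frac2{12},\frac1{12}\}$. So $c=\frac16$, and both quadruples are then definite. The conjugates of this solution are the last two pairs in the theorem.

If $T_0$ is dihedral, then $r=s=\half-p$. As $r\ne0$ and $r\ne p$, the order of $p$ is 3 or 5, so we may take $p=\frac13$ or $p=\frac25$. If $p=\frac25$, both $T_1$ and $T_2$ begin with $(1,3)/10$, and (iv) gives $c=\frac3{10}=-c$, which is false. If $p=\frac13$, the exponents $\frac16+c$ of $T_1$ and $\frac16-c$ of $T_2$ are small by (i). Their sum is $\frac13$, so both equal $\frac23$ by \eqref{small}. Thus $c=\half$ and $T_1=T_2=(1,1,3,1)/6$, which gives the first pair.
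\end{proof}

\subsection{The Horn $H_2$ function}

The series
\[
H_2(a,b,c,d,e|z_1,z_2)=\sum\frac{(a)_{m-n}(b)_m(c)_n(d)_n}{(e)_m\,m!\,n!}z_1^mz_2^n
\]
is obtained from the set $\A$ of $F_2$ by replacing only the basis vector $e_{b_2}$ by $w_2$. The computation made for $F_B$ shows that $F_2(a,b_1,b_2,c_1,c_2)$ is equivalent to $H_2(a-b_2,b_1,b_2,b_2-c_2,c_1)$. We substitute the tuples of Theorem~\ref{F2}, with the indices in both orders.

\begin{thm}
Up to conjugation and interchange of $c$ and $d$, the tuples $(a,b,c,d,e)$ for which $H_2$ is non-resonant and algebraic are
\begin{gather*}
(\tfrac13,\tfrac56,\tfrac16,\tfrac56,\tfrac23),\quad(\tfrac13,\tfrac56,\tfrac14,\tfrac34,\tfrac23),\quad(\tfrac13,\tfrac56,\tfrac1{10},\tfrac9{10},\tfrac23),\\
(\tfrac15,\tfrac7{10},\tfrac1{10},\tfrac9{10},\tfrac25),\quad(\tfrac15,\tfrac7{10},\tfrac16,\tfrac56,\tfrac25),\quad(\tfrac14,\tfrac34,\tfrac16,\tfrac56,\tfrac12),\\
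(\tfrac14,\tfrac7{12},\tfrac16,\tfrac56,\tfrac12),\quad(\tfrac16,\tfrac56,\tfrac5{12},\tfrac{11}{12},\tfrac23),\quad(\tfrac12,\tfrac16,\tfrac5{12},\tfrac{11}{12},\tfrac13).
\end{gather*}
\end{thm}

\subsection{The Horn $H_3$ function}

For
\[
H_3(a,b,c|z_1,z_2)=\sum\frac{(a)_{2m+n}(b)_n}{(c)_{m+n}\,m!\,n!}z_1^mz_2^n
\]
the rows $(e_c,e_a,w_1)$ and $(e_b,w_2)$ give $x=(a,\ a+b-2c,\ c-a,\ c-a,\ -b)$. Proposition~\ref{rows} and Lemma~\ref{long} yield:

\begin{thm}
$H_3$ is non-resonant and algebraic exactly when $\pm(a,b,c)$ is $(\frac13,\frac56,\frac12)$, $(\frac16,\frac56,\frac13)$ or $(\frac16,\frac23,\frac13)$.
\end{thm}

\subsection{The Horn $H_4$ function}

Here the series is
\[
H_4(a,b,c,d|z_1,z_2)=\sum\frac{(a)_{2m+n}(b)_n}{(c)_m(d)_n\,m!\,n!}z_1^mz_2^n.
\]

\begin{thm}\label{H4}
$H_4$ is non-resonant and algebraic if and only if either $c=\half$ and $(a,b,d)$ is a Gauss triple, or $(a,b,c,d)$ is conjugate to one of
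\begin{gather*}
(\tfrac12,\tfrac16,\tfrac13,\tfrac13),\quad(\tfrac16,\tfrac56,\tfrac13,\tfrac23),\quad(\tfrac1{10},\tfrac9{10},\tfrac15,\tfrac45),\quad(\tfrac1{10},\tfrac7{10},\tfrac25,\tfrac25),\quad(\tfrac1{30},\tfrac56,\tfrac15,\tfrac23),\\
(\tfrac1{30},\tfrac7{10},\tfrac13,\tfrac25),\quad(\tfrac1{12},\tfrac56,\tfrac14,\tfrac23),\quad(\tfrac1{12},b,\tfrac13,\tfrac12)\ \text{ with }b\in\{\tfrac7{12},\tfrac34,\tfrac{11}{12}\}.
\end{gather*}
\end{thm}

\begin{proof}
Start from $\{e_a,e_b\}$ and double twice, using $e_c+w_1=2e_a$ and $e_d+w_2=e_a+e_b$. We find that $H_4$ is good if and only if $(a,b,d)$ and $(a-2c,b,d)$ are Gauss triples and $(a,c)$ and $(a-d,c)$ are quadratic pairs. If $c=\half$, the first condition implies the others. If $c\ne\half$, the four conditions are precisely \eqref{FA} for $F_2(a,c+\half,b,2c,d)$. The tuples above come from those of Theorem~\ref{F2}, with the indices in either order, that have $c_1=2b_1$.
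\end{proof}

\subsection{The Horn $H_5$ function}

Consider
\[
H_5(a,b,c|z_1,z_2)=\sum\frac{(a)_{2m+n}(b)_{n-m}}{(c)_n\,m!\,n!}z_1^mz_2^n.
\]
Start from $\{e_a\}$ and double twice, using $e_b+w_1=2e_a$ and then $e_c+w_2=e_a+e_b$. The three walls give the triple $(a,b,c)$ and the pairs $(a,-b)$ and $(a-c,c-b)$. So $H_5$ is good if and only if $T_0=(p,q,r,s)=T(a,b,c)$ is definite and $(p,r)$ and $(q,s)$ are quadratic pairs.

\begin{thm}
$H_5$ is non-resonant and algebraic exactly when $(a,b,c)$ is $(a,-a,\half)$ with $2a\ne0$, or is conjugate to one of
\[
(\tfrac16,\tfrac12,\tfrac13),\quad(\tfrac16,\tfrac56,\tfrac13),\quad(\tfrac1{12},\tfrac34,\tfrac12),\quad(\tfrac16,\tfrac23,\tfrac13),\quad(\tfrac1{10},\tfrac35,\tfrac15).
\]
\end{thm}

\begin{proof}
If $(p,r)$ is a quadratic pair, then $p=r$ or $r$ is small. Indeed, let $r\ne\half$. If $(p,2r-p,\half-r,\half-r)$ is dihedral, then $p=r$. If it is exceptional, its repeated entry $\half-r$ has order 4, 6 or 10, so $r$ has order 4, 3 or 5. Conversely, $(p,p)$ is a quadratic pair for every $p\ne0$.

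If $p=r$ and $q=s$, then $p+q=\half$, and we obtain the family $(a,-a,\half)$. Otherwise, after exchanging $(p,r)$ and $(q,s)$ if necessary, $p\ne r$ and $r$ is small. Moreover, either $s=q$, or $s$ is small and so equals $r$ by (ii). The three possibilities in (ii) now leave the following, up to conjugation and in this order:
\[
T_0=(1,1,3,1)/6,\qquad T_0=(1,5,3,3)/12,\qquad T_0=(p,p,\half-p,\half-p).
\]
In the last case $r=\half-p$ has order 3 or 5, so we may take $p=\frac16$ or $p=\frac1{10}$. In every case both pairs are quadratic, by the first paragraph and the lines $(1,5,3,3)/12$, $(1,3,1,1)/6$ and $(1,7,1,1)/10$ of Table~\ref{schwarz}. Exchanging $(p,r)$ and $(q,s)$ gives a new conjugacy class only in the first case. These are the five classes stated.
\end{proof}

\subsection{The Horn $H_6$ function}

For
\[
H_6(a,b,c|z_1,z_2)=\sum\frac{(a)_{2m-n}(b)_{n-m}(c)_n}{m!\,n!}z_1^mz_2^n
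\]
the rows $(e_b,e_a,w_1)$ and $(w_2,e_c)$ give $x=(a+c,\ a+2b,\ -a-b,\ -a-b,\ -c)$. Proposition~\ref{rows} and Lemma~\ref{long} yield:

\begin{thm}
$H_6$ is non-resonant and algebraic exactly when $\pm(a,b,c)$ is $(\frac12,\frac13,\frac56)$, $(\frac13,\frac12,\frac56)$ or $(\frac12,\frac13,\frac23)$.
\end{thm}

\subsection{The Horn $H_7$ function}

The last series is
\[
H_7(a,b,c,d|z_1,z_2)=\sum\frac{(a)_{2m-n}(b)_n(c)_n}{(d)_m\,m!\,n!}z_1^mz_2^n.
\]
In the set $\A$ of $H_4$, replace the basis vector $e_b$ by $w_2$. The remaining points are $w_1=2e_a-e_c$ and $e_b=-e_a+w_2+e_d$, and $\beta=(a-b)e_a+bw_2+(b-d)e_d-ce_c$. So $H_4(a,b,c,d)$ is equivalent to $H_7(a-b,b,b-d,c)$. Inverting this substitution gives:

\begin{thm}
$H_7$ is non-resonant and algebraic if and only if either $d=\half$ and $(a+b,b,b-c)$ is a Gauss triple, or $(a+b,b,d,b-c)$ is conjugate to one of the ten tuples in Theorem~\ref{H4}.
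\end{thm}

As for $F_4$, the tables for $H_4$ and $H_7$ in \cite{Bod} are obtained by writing out the Gauss triples.

\end{document}
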